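# Detecting an Odd Restless Markov Arm Among Many Arms

Claude

*Autonomous unpublished manuscript*

## Abstract

One of $K$ independent arms is a Markov process with transition matrix $P_1$, and the others have transition matrix $P_2$. All the arms keep evolving, and a decision maker observes one of them at each step, possibly through noise. The task is to name the odd arm with error probability at most $\epsilon$ in the least expected time. Existing results for restless arms fix $K$ and let $\epsilon$ vanish. They capture the time needed to confirm the odd arm but not the time needed to find it, which dominates unless $\epsilon$ is exponentially small in $K$.

We determine the optimal expected time for large $K$ and for all $\epsilon$ at once. Up to lower order terms it equals $(1-\epsilon)cK+\log(1/\epsilon)/D$. Here $D$ is the relative entropy rate between the two output processes, and the slope $c$ is the limit of explicit finite linear programmes. For noiseless arms with positive matrices, the remainder is $o(K)$ and does not depend on $\epsilon$. We evaluate $c$ for iid arms and, asymptotically, for similar arms. For generic positive matrices and large $K$, we also solve in closed form the Markov decision problem that governs detection with a trembling hand.

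## I. Introduction

In odd arm identification, all but one of $K$ independent arms obey the same law, and a decision maker must find the exception by observing one arm at a time. Karthik and Sundaresan [1] studied this problem for *restless* Markov arms, which evolve whether or not they are observed. They assumed a trembling hand, which replaces the intended arm by a uniformly random arm with probability $\eta>0$. For fixed $K$, they showed that the least expected time to reach error probability $\epsilon$ is asymptotic to $\log(1/\epsilon)/R_\eta^*$. The constant $R_\eta^*$ is defined through a Markov decision problem (MDP) on a countable state space.

This limit describes only the last part of the task, because for very small $\epsilon$ nearly all the time goes into confirming an arm that has already been found. In this paper we determine the cost of both parts. For a steady hand ($\eta=0$), with or without observation noise, the optimal expected time is
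$$
(1-\epsilon)\,cK+\frac{\log(1/\epsilon)}{D}+o\big(K+\log(1/\epsilon)\big)
$$
as $K\to\infty$, uniformly in $\epsilon\in(0,1)$.

### A. Motivation and the Notion of a Search Slope

The model of [1] comes from visual search [2], in which a subject looks for an oddball among distracters. The standard measure of difficulty in such experiments is the slope of the reaction time against the number of items [3]. The constant $c$ is the smallest slope that any strategy can attain.

Restlessness matters for the slope. A second look at an arm may be more informative after a pause, and the pause can be used to look at other arms. But the best pause depends on what was seen, so two arms may compete for the same instant. The slope is therefore the value of a joint problem of testing and scheduling.

### B. Prior Works

Following Chernoff [4], works on restless arms fix $K$. The papers [1], [5] treat the odd arm with a trembling hand, and [6], [7] treat the best arm with a cap on the time between pulls of an arm. Recent work covers a single Markov stream [8] and general iid bandits [9], again in the limit of vanishing error probability. For iid arms, Cohen and Zhao [10] showed that pulling the most likely arm is first order optimal once $K$ exceeds a threshold.

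The dependence on $K$ has been studied for observations without memory. There are general bounds [11], explicit formulae for scanning Brownian arms [12]–[14], and rules that run sequential tests on one arm after another [15], [16]. Feldman [17] and Rodman [18] minimised the number of pulls of non-odd iid arms. To our knowledge, the slope has not been determined for restless arms.

We borrow two ideas. Describing many arms by their empirical distribution goes back to Whittle [19] and to Weber and Weiss [20]. They activate a fixed fraction of the arms, whereas we pull one arm, so our scheduling conflicts do not average out. Following a fluid solution with the help of safety stocks is a device from job shop scheduling [21].

### C. An Overview of the Results and Our Contributions

1. We prove matching lower and upper bounds that hold uniformly in $\epsilon$ (Theorem 1). They need no trembling hand and no cap on delays, and they allow noisy observations.
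2. We characterise $c$ by linear programmes whose variables are frequencies of short adaptive experiments on several arms. A solution of the programme gives the policy.
3. We show that for noiseless arms with positive matrices, every skipped observation of the odd arm loses a definite amount of information on average. The coefficient of $\log(1/\epsilon)$ is then exactly $1/D$ for all but finitely many $K$.
4. We show that $c$ is not determined by $D$. The product $cD$ can be arbitrarily small or arbitrarily large (Section VII).
5. For generic positive matrices and large $K$, we give $R_\eta^*$ in closed form and show that its defining supremum is attained (Section VIII). Both computation and attainment were raised as questions in [1].

### D. Organisation of the Paper

Sections II and III set up the model and the linear programmes. Sections IV and V give the lower bound and the policy, and Section VI combines them. Section VII evaluates the slope, Section VIII treats the trembling hand, and Section IX concludes. Most proofs are in the appendices.

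## II. Notations and Problem Formulation

Arm $a\in\{1,\dots,K\}$ carries a Markov process $(X_t^a)_{t\ge0}$ on a finite set. Its *output* at time $t$ is obtained by passing $X_t^a$ through a fixed memoryless channel with a finite output alphabet. The arms are *noiseless* if the channel is the identity, as in [1].

The arms are independent. The odd arm has transition matrix $P_1$ and initial law $\nu_1$, and every other arm has $P_2$ and $\nu_2$. All of these are known.

**Assumption 1.** The matrices $P_1,P_2$ are irreducible and aperiodic and have the same zero entries. The laws $\nu_1,\nu_2$ have the same support. The two stationary output processes have different laws. Either the arms are noiseless, or both matrices are strictly positive.

This assumption holds throughout. We write $\mu_r$ for the stationary distribution of $P_r$. Constants in $O(\cdot)$ depend only on the arm laws.

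### A. Policy

At each time $t\ge1$, a possibly randomised policy pulls an arm $A_t$ and sees its output. It stops after $\tau$ pulls and declares an arm $\hat h$. To *idle* is to pull any arm and discard the output, which does not count as an observation.

Let $\mathbb P_h,\mathbb E_h$ refer to the hypothesis that $h$ is odd, and let $\bar{\mathbb P},\bar{\mathbb E}$ denote their averages over $h$. Let $\Pi(\epsilon)$ be the set of policies with $\mathbb P_h(\hat h\ne h)\le\epsilon$ for all $h$. Put $\ell=\log(1/\epsilon)$. Our object of study is
$$
T(K,\epsilon)=\inf_{\pi\in\Pi(\epsilon)}\ \max_h\ \mathbb E_h[\tau].
$$
The maximum is needed because a policy designed for a single $h$ would simply begin with that arm.

### B. Log-Likelihood Ratios

Let $\mathbb Q$ be the law under which no arm is odd. We use the following notation.

| Symbol | Meaning |
|---|---|
| $Z_a(t)$ | $\log d\mathbb P_a/d\mathbb Q$ on the history up to $t$; it depends only on the observations of arm $a$ |
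| $\Lambda_a(s,t)$ | log-likelihood ratio of all outputs of arm $a$ in $(s,t]$ under the two *stationary* laws |
| $N(t)$ | number of pulls of non-odd arms up to time $t$ |
| $\kappa_1(d,i)$ | relative entropy of $P_1^d(\cdot\mid i)$ with respect to $P_2^d(\cdot\mid i)$ |
| $\kappa_2(d,i)$ | the same, with the two matrices exchanged |

## III. Preliminaries

### A. Information Rates and Mixing

**Lemma 1.** *There are constants $\Delta,D,D'\in(0,\infty)$ with the following properties.*

*(a) One observation changes $Z_a$ by at most $\Delta$. The same holds with stationary initial laws.*

*(b) If arm $a$ is observed throughout $(s,t]$, then $Z_a(t)-Z_a(s)=\Lambda_a(s,t)+O(1)$.*

*(c) Let $\sigma\le\tau$ be stopping times with finite means. From any initial states, the mean of $\Lambda_a(\sigma,\tau)$ is $D\,\mathbb E[\tau-\sigma]+O(1)$ if $a$ is odd, and $-D'\,\mathbb E[\tau-\sigma]+O(1)$ otherwise.*

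Thus $D$ is the usual relative entropy rate [22]. For noiseless arms, $D=\sum_i\mu_1(i)\kappa_1(1,i)$.

Put $g=\lceil\log^2K\rceil$. Suppose that, at most $K^2$ times in all, a rule based on the history selects an arm that has been neither observed nor redrawn during the last $g$ steps, and redraws its state from its stationary distribution. We call the result a *refreshed model*.

**Lemma 2.** *For large $K$, refreshing multiplies the probability of each finite history by a factor in $[e^{-1/K},e^{1/K}]$. This holds under $\mathbb Q$ and under each $\mathbb P_h$, from any initial states.*

Both lemmas are proved in Appendix A.

### B. A Linear Programme for the Population of Arms

Fix an integer $k\ge2$, and set
$$
n=k^6,\qquad b=3\log k,\qquad M=nk,\qquad \mathcal Z=\{z\in n^{-1}\mathbb Z:\ |z|<b\}.
$$
Elements of $\mathcal Z$ are called *levels*. They serve as rounded log-likelihood ratios.

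A *probe* is a deterministic decision tree of depth $n$ that branches on the observed outputs. At each node it does one of three things: it idles, it pulls an arm that it has already pulled, or it draws a new arm of a prescribed level and pulls it.

When the probe ends, each drawn arm is updated. Let $z$ be its level, and let $\xi$ be the log-likelihood ratio of its observations during the probe, under the two stationary laws. Its new level is $z+\xi$, rounded down to a multiple of $1/n$. If this is outside $\mathcal Z$, the arm *exits*, upwards or downwards.

There are finitely many probes. Run probe $e$ on independent stationary non-odd arms. Let $F_e(z)$ be the expected number of arms returned at level $z$, minus the expected number drawn from it. Define
$$
c_k=\min\ \frac1n\sum_{r=1}^M\sum_{z\in\mathcal Z}e^z\,m_r(z), \tag{1}
$$
where the minimum is over probability distributions $x_1,\dots,x_M$ on the probes, subject to
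$$
m_0=\delta_0,\qquad m_r=m_{r-1}+n^{-2}\sum_e x_r(e)F_e,\qquad m_r\ge0 .
$$
The programme is feasible because a probe may idle throughout.

One should read $m_r(z)$ as the fraction of arms at level $z$ after $r$ rounds of $K/n$ pulls. Then $u_r=\sum_ze^zm_r(z)$ approximates the probability that the odd arm has not yet been found. Likelihood ratios are martingales for non-odd arms, so $\sum_ze^zF_e(z)\le0$. Hence $u_r$ is non-increasing from $u_0=1$, and an optimal solution satisfies
$$
k\,u_M\le c_k\le k. \tag{2}
$$

In Sections IV and V, $K$ is large and $K\ge k^{33}$. An *epoch* is a *gap* of $g$ steps followed by a *block* of $n$ steps. A *round* consists of $J=\lfloor K/n^2\rfloor$ epochs. We write $\zeta=K(\log K)^4/k$.

## IV. Lower Bound

The first lemma bounds the time spent finding the odd arm.

**Lemma 3.** *For every policy that never stops, there are bounded stopping times $\sigma_1,\dots,\sigma_K$, each a multiple of $n+g$, such that*

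*(a) $\bar{\mathbb E}[N(\sigma_h)]\ge Kc_k-O(Kg/k)$;*

*(b) $Z_h(t)\le b+2$ whenever $t<\sigma_h$ is a multiple of $n+g$.*

*Proof:* See Appendix B. ∎

The second bounds the speed of confirmation.

**Lemma 4.** *There is a constant $\gamma\ge0$ such that, for every policy and all stopping times $\sigma\le\tau$ with finite means,*
$$
\mathbb E_h[Z_h(\tau)-Z_h(\sigma)]\le D\,\mathbb E_h[\tau-\sigma]-\gamma\,\mathbb E_h[N(\tau)-N(\sigma)]+O(1).
$$
*For noiseless arms with strictly positive matrices, one may take $\gamma>0$.*

*Proof:* See Appendix C. ∎

**Proposition 1.** *Let $D_K=D+\big(\frac{\Delta}{K-1}-\gamma\big)^+$. Every policy in $\Pi(\epsilon)$ satisfies*
$$
\bar{\mathbb E}[\tau]\ge(1-\epsilon)Kc_k+\frac{\ell}{D_K}-O(\zeta).
$$

*Proof:* See Appendix D. The proof uses Proposition 2, which does not depend on Proposition 1. ∎

## V. Achievability

Fix $L\in(1,\infty]$. To *test* an arm, idle for $g$ steps and then pull the arm repeatedly, computing $\Lambda$ from these pulls alone. Accept when $\Lambda\ge\log L$, and reject when $\Lambda\le-\log K$.

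Let $(x_r,m_r)$ be optimal in (1), and put $V=\lceil K^{2/3}\rceil$. A *dummy* is a simulated stationary non-odd arm. When a probe pulls a dummy, the policy idles. The *planned count* at the end of round $r$ is
$$
V+(K-Jn^2)\delta_0(z)+Jn^2m_r(z),\qquad z\in\mathcal Z, \tag{3}
$$
interpolated linearly over the epochs of a round.

---

**Policy $\pi^\star(L,k)$:** Give every arm level $0$, and place $V$ dummies at every level.

(1) In each epoch of round $r=1,\dots,M$, idle during the gap. Choose a probe from $x_r$ and run it during the block, drawing uniformly from the real and dummy arms at each prescribed level. Update the levels.

(2) After each epoch, test every real arm that has just exited upwards. If a test accepts, stop and declare that arm.

(3) After these tests, *abort* if the number of arms at some level differs from its planned count by more than $V/2$.

(4) After an abort, or after round $M$, *sweep*: test the $K$ arms cyclically, and declare the first arm accepted.

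---

Before an abort every level holds at least $V/2\ge n$ arms, so the probes can be run.

### A. Performance of Policy $\pi^\star(L,k)$

**Proposition 2.** *For every $h$ and all initial states, the following hold.*

*(a) If $L=\infty$, then $\mathbb E_h[N(\infty)]\le Kc_k+O(\zeta)$.*

*(b) If $L<\infty$, then $\mathbb P_h(\hat h\ne h)\le6K/L$ and $\mathbb E_h[\tau]\le Kc_k+(\log L)/D+O(\zeta)$.*

*Proof:* See Appendix E. ∎

## VI. Main Result

**Theorem 1.** *Under Assumption 1, the values $c_k$ converge to a limit $c\in(0,\infty)$, with $|c-c_k|=O((\log k)^4/k)$. There is $K_0$, depending only on the arm laws, such that for all $K\ge K_0$ and all $\epsilon\in(0,1)$,*
$$
T(K,\epsilon)=(1-\epsilon)\,cK+\frac{\log(1/\epsilon)}{D}+O\!\left(K^{33/34}+\frac{\log(1/\epsilon)}{K}\right).
$$
*For noiseless arms with strictly positive matrices, the remainder is $O(K^{33/34})$ for all $\epsilon$.*

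*Proof:* Let $S_K$ be the infimum of $\bar{\mathbb E}[N(\infty)]$ over policies that never stop. Lemma 3 and Proposition 2(a) give
$$
|S_K/K-c_k|=O((\log K)^4/k)\qquad\text{for large }K\ge k^{33}.
$$
Taking $K=(2k)^{33}$ shows that $|c_k-c_{k'}|=O((\log k)^4/k)$ for $k\le k'\le2k$. Summing over dyadic ranges proves convergence at the stated rate. It also follows that
$$
c=\lim_{K\to\infty}S_K/K. \tag{4}
$$
Proposition 3 below deduces $c\ge1/\Delta$ from (4).

Now take $k=\lfloor K^{1/33}\rfloor$. Then $\zeta$ and $K|c-c_k|$ are $O(K^{33/34})$. Also $1/D_K=1/D-O(1/K)$, and $D_K=D$ for large $K$ if $\gamma>0$. Proposition 1 therefore gives the lower bound.

For the upper bound, let $\epsilon'=\min(\epsilon,1/K)$. With probability $\epsilon-\epsilon'$, stop at once and guess. Otherwise run $\pi^\star(6K/\epsilon',k)$. The error probability is at most $\epsilon$. Since $\log(6K/\epsilon')\le\ell+\log(6K^2)$, Proposition 2(b) completes the proof. ∎

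## VII. Evaluating the Slope

The slope does not depend on the initial laws, so here we take them to be stationary. Let $\rho_m$ be the largest value of
$$
-\frac1m\,\mathbb E_{\mathbb Q}\sum_aZ_a(m)
$$
over rules that make $m$ pulls on $m$ arms. Then $\rho=\sup_m\rho_m\le\Delta$ is the best rate at which evidence can be gathered against non-odd arms.

**Proposition 3.** *For every $m$ with $\rho_m>0$,*
$$
\frac1\rho\le c\le\frac{(1+\sqrt{m\Delta})^2}{\rho_m}.
$$
*Suppose that the arms are noiseless and $P_1=P_2+\theta H$, where $H\ne0$ has zero row sums and vanishes wherever $P_2$ does. Then $c\rho\to1$ as $\theta\to0$.*

*Proof:* See Appendix F. ∎

### A. Two-State Arms

Let the arms be noiseless symmetric two-state chains with second eigenvalues $\lambda_1$ and $\lambda_2=\lambda\in(0,1)$. A first pull gives no information, and $\kappa_2(d,i)$ does not depend on $i$. Cycling through $d$ arms shows that $\rho=\max_d\kappa_2(d,i)$.

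As $\lambda_1\to\lambda$, both $\kappa_1(d,i)$ and $\kappa_2(d,i)$, divided by $(\lambda_1-\lambda)^2$, converge to $d^2\lambda^{2d-2}/(2(1-\lambda^{2d}))$, uniformly in $d$. Hence
$$
cD\ \longrightarrow\ \min_{d\ge1}\ \frac1{d^2}\sum_{j=0}^{d-1}\lambda^{-2j}.
$$
The limit equals $1$ exactly when $\lambda^2\le1/3$. Taking $d=\lceil1/(1-\lambda)\rceil$ shows that it is $O(1-\lambda)$ as $\lambda\uparrow1$. Slowly varying arms are thus best searched by interleaving many of them, although confirmation uses one arm alone.

### B. IID Observations From the Arms

For two iid arms and equal priors, Feldman [17] proved that pulling the arm with the larger likelihood ratio minimises the expected number of non-odd pulls over every horizon. Let $c_F$ be this number over an infinite horizon. We claim that $c=c_F$.

Write $N_a$ for the total number of pulls of arm $a$. Then
$$
\bar{\mathbb E}[N(\infty)]=\frac1K\sum_{i<j}\big(\mathbb E_iN_j+\mathbb E_jN_i\big).
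$$
Under $\mathbb P_i$ and $\mathbb P_j$, the other arms act only as randomisation. So if the sum is finite, each summand is at least $2c_F$. Pulling the arm with the largest $Z_a$, with a fixed order for ties, applies Feldman's rule to every pair at once. Hence $S_K=(K-1)c_F$, and (4) proves the claim.

For Bernoulli arms with means $p>1/2$ and $1-p$, the difference of the two log-likelihood ratios is a multiple of a simple random walk with upward probability $p$. Its expected number of visits to $-j$ is $((1-p)/p)^j/(2p-1)$ for $j\ge0$. Counting the visits to zero with weight one half gives $c=1/(2(2p-1)^2)$. Here $cD\to\infty$ as $p\uparrow1$.

## VIII. The Case $\eta>0$

We recall the constant of [1] for noiseless arms. The *delay* $d_a$ is the time since arm $a$ was last pulled, and $i_a$ is the state seen then. A stationary rule $\lambda$ chooses the intended arm from these quantities, and arm $a$ is pulled with probability $\eta/K+(1-\eta)\lambda(a\mid\underline d,\underline i)$. By [1, Lemma 1], the process $(\underline d,\underline i)$ has a unique stationary distribution.

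Let $I_a(\lambda)$ be the stationary mean of $\mathbf 1\{A_t=a\}\kappa_r(d_a,i_a)$, with $r=1$ if $a=h$ and $r=2$ otherwise. Then
$$
R_\eta^*=\sup_\lambda\ \min_{h'\ne h}\ \big(I_h(\lambda)+I_{h'}(\lambda)\big).
$$
For $p\in(0,1]$, define
$$
f_r(p)=p^2\sum_{d\ge1}(1-p)^{d-1}\sum_i\mu_r(i)\kappa_r(d,i).
$$

**Proposition 4.** *Let $P_1,P_2$ be strictly positive, and let the matrix $\Gamma(i,j)=P_1(j\mid i)/P_2(j\mid i)$ have rank at least two. There is $\beta_0>0$, depending only on $P_1,P_2$, such that whenever $\eta>0$ and $(1-\eta)(K-1)\ge2\Delta/\beta_0$,*
$$
R_\eta^*=f_1(1-\eta+\eta/K)+f_2(\eta/K).
$$
*The supremum is attained by always intending to pull arm $h$.*

*Proof:* See Appendix G. ∎

## IX. Concluding Remarks

1. The optimal time involves two different measures of dissimilarity. The rate $D$ governs confirmation, and the slope $c$ governs search. At any fixed accuracy, $c$ is the one that matters for many arms.
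2. The programmes (1) are very large. They characterise $c$ but do not compute it efficiently. We have not optimised the exponent $33/34$.
3. We have determined the slope only for a steady hand and known arm laws. Its value with a trembling hand, and the price of not knowing the laws, are left open.

## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1(a), (b).* Without noise, an increment of $Z_a$ is the logarithm of a ratio of corresponding entries of $P_r^d$, $\nu_rP_r^d$ or $\mu_r$, for $r=1,2$. These entries vanish together and have positive limits as $d\to\infty$. This proves (a). The two quantities in (b) differ only in their first terms.

With positive matrices, the law of the current state given earlier outputs has all its entries bounded below, for both $r$. It is therefore within a constant factor of $\mu_r$. This proves (a) and (b) in the noisy case.

*Lemma 1(c).* By (b) with stationary initial laws,
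$$
\Lambda_a(s,u)=\Lambda_a(s,t)+\Lambda_a(t,u)+O(1),\qquad s\le t\le u. \tag{5}
$$
So the mean of $\Lambda_a(0,t)$ for a stationary odd arm is additive in $t$ up to a constant. By Fekete's lemma it equals $tD+O(1)$ for some $D\ge0$. If $D=0$, the relative entropy between the two infinite output processes is finite. This is impossible, because distinct ergodic laws are mutually singular.

A chain with any initial state can be coupled to a stationary chain so that states and outputs agree after a time of bounded mean. By (5) and (a), the mean is still $tD+O(1)$. For $\tau\le t$, split $\Lambda_a(0,t)$ at $\tau$ and use the strong Markov property. This gives $\mathbb E\Lambda_a(0,\tau)=D\,\mathbb E\tau+O(1)$. Dominated convergence extends this to $\mathbb E\tau<\infty$, and (5) gives the statement for $\sigma\le\tau$. The argument for a non-odd arm is the same. ∎

*Lemma 2.* Fix the history and the policy's randomisation. These determine the redraws. Write the probability of the history as a sum over state paths, and sum out the states in the unobserved window before each redraw. Refreshing replaces a factor $P_r^g(j\mid i)$ by $\mu_r(j)$. Their ratio is $1+O(\varrho^g)$ for some $\varrho<1$. There are at most $K^2$ such factors, and $K^2\varrho^g=o(1/K)$. ∎

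## Appendix B: Proof of Lemma 3

We keep the following record during the first $M$ rounds. Every arm starts *live* at level $0$. After each block, the live arms pulled in that block are updated as in a probe, and some may exit. A live arm *freezes* if it is pulled during a gap, or once it has been updated $n$ times. A frozen arm keeps its level. Frozen and exited arms are no longer live.

Let $\sigma_h$ be the end of the first epoch after which $h$ is not live, or the end of round $M$ if that comes earlier.

Refresh all live arms at the start of each block. There are $MJ\le kK/n\le K$ blocks, so Lemma 2 applies. We mark refreshed laws with a tilde. If $h$ is live at level $z_h$ at the end of an epoch, then $\log d\tilde{\mathbb P}_h/d\tilde{\mathbb Q}$ is the sum of its increments $\xi$. Fewer than $n$ roundings have occurred, so
$$
z_h\le\log\frac{d\tilde{\mathbb P}_h}{d\tilde{\mathbb Q}}\le z_h+1. \tag{6}
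$$
Together with Lemma 2, this proves (b).

Now work under $\tilde{\mathbb Q}$ and consider one block. Condition on the past, on the policy's randomisation, and on the outputs during this block of all arms that are not live. The live arms are independent and stationary. The policy acts on them as a probe, with pulls of other arms regarded as idling.

Let $Km_r(z)$ be the expected number of live or frozen arms at level $z$ after round $r$. Then $m_r-m_{r-1}$ is $J/K$ times a convex combination of the $F_e$. Since $J/K\le n^{-2}$ and the idle probe has $F_e=0$, the sequence $(m_r)$ is feasible in (1). Its values $u_r$ therefore satisfy $\sum_{r=1}^Mu_r\ge nc_k$.

At most $gMJ$ arms freeze in gaps, and at most $MJ$ freeze after $n$ updates. Frozen arms thus contribute at most $e^b(g+1)MJ/K\le(g+1)/k^2$ to $u_r$. By (6) and Lemma 2,
$$
\bar{\mathbb P}(h\text{ is live after round }r)\ge e^{-1/K}\big(u_r-(g+1)/k^2\big).
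$$
A round lasts at least $Jn$ steps, so
$$
\bar{\mathbb E}[\sigma_h]\ge Jn^2e^{-1/K}\big(c_k-(g+1)/k\big).
$$
Arm $h$ is pulled at most $n(n+g)$ times up to $\sigma_h$. Since $K-n^2\le Jn^2\le K$, $c_k\le k$ and $K\ge k^{33}$, part (a) follows. ∎

## Appendix C: Proof of Lemma 4

The left-hand side is the conditional relative entropy, between $\mathbb P_h$ and $\mathbb Q$, of the data in $(\sigma,\tau]$ given the earlier data. Revealing every output of arm $h$ in this interval can only increase it. Lemma 1(b), (c) then give the claim with $\gamma=0$.

For noiseless arms, put
$$
\beta_r(d,d',i)=\kappa_r(d,i)+\sum_xP_r^d(x\mid i)\kappa_r(d',x)-\kappa_r(d+d',i).
$$
By the chain rule, this is the conditional relative entropy of $X_d$ given $X_0=i$ and $X_{d+d'}$. In particular, $0\le\beta_r\le2\Delta$.

Let the matrices be positive, and let $\Gamma$ be their entrywise ratio. Suppose that $\beta_1(1,1,i)=0$. Then $\Gamma(i,x)\Gamma(x,j)$ does not depend on $x$. With $\phi=\Gamma(i,\cdot)$, this says that
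$$
\Gamma(x,j)=\phi(i)\phi(j)/\phi(x).
$$
The rows of $P_1$ sum to one, so $\phi(i)P_2\phi=\phi$. By the Perron–Frobenius theorem, $\phi\equiv1$. Thus $P_1=P_2$, a contradiction. Hence $\beta_*=\min_i\beta_1(1,1,i)>0$.

Let $v$ solve the Poisson equation $v+D=\kappa_1(1,\cdot)+P_1v$, and put
$$
w(d,i)=\kappa_1(d,i)+P_1^dv(i).
$$
This function is bounded. Let $C$ be its oscillation.

Reveal the state of arm $h$ at time $\sigma$. This observation contributes $O(1)$ to the relative entropy, and it starts the arm at delay one. Evaluate $w$ at the delay and last observed state of arm $h$. A pull of $h$ increases $Z_h+w$ by $D$ in conditional mean. A maximal run of $j$ pulls of other arms increases it by
$$
w(j+1,i)-w(1,i)=jD-\sum_{d=1}^j\beta_1(d,1,i)\le\min(C,\ jD-\beta_*)\le\frac{jDC}{C+\beta_*}.
$$
The last step bounds the minimum by a weighted average. Optional stopping now gives the lemma with $\gamma=D\beta_*/(C+\beta_*)$. ∎

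## Appendix D: Proof of Proposition 1

We may assume that $\bar{\mathbb E}\tau<\infty$. Delay $\tau$ to the next multiple of $n+g$, keeping the declaration. This costs $O(\zeta)$. After $\tau$, run $\pi^\star(\infty,k)$ afresh. Apply Lemma 3 to the resulting policy, and put $\sigma=\min(\sigma_h,\tau)$.

*Search.* By Lemma 3(b) and a change of measure to $\mathbb Q$,
$$
\bar{\mathbb P}(\sigma_h>\tau)\le\epsilon+\frac1K\sum_h\mathbb P_h\big(\hat h=h,\ Z_h(\tau)\le b+2\big)\le\epsilon+\frac{e^{b+2}}K .
$$
Moreover,
$$
N(\sigma_h)\le\sigma+\mathbf 1\{\sigma_h>\tau\}\big(N(\infty)-N(\tau)\big).
$$
By Proposition 2(a), the conditional mean of $N(\infty)-N(\tau)$ given the history at $\tau$ is at most $Kc_k+O(\zeta)$. Lemma 3(a) and (2) now give
$$
\bar{\mathbb E}[\sigma]\ge(1-\epsilon)Kc_k-O(\zeta). \tag{7}
$$

*Confirmation.* Fix $h'\neq h$, and apply the data processing inequality to the event $\{\hat h=h\}$, as in [23]. This gives
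$$
\mathbb E_h[Z_h(\tau)-Z_{h'}(\tau)]\ge(1-\epsilon)\ell-\log2\ge\ell-2 .
$$
Averaging over $h'$ and using Lemma 1(a),
$$
\mathbb E_h[Z_h(\tau)]\ge\ell-2-\frac{\Delta}{K-1}\,\mathbb E_h[N(\tau)].
$$
By Lemma 3(b), $Z_h(\sigma)\le b+2+(n+g)\Delta=O(\zeta)$. Also $N(\sigma)\le\sigma$ and $N(\tau)-N(\sigma)\le\tau-\sigma$. Lemma 4 therefore yields
$$
D_K\,\mathbb E_h[\tau-\sigma]\ge\ell-\frac{\Delta}{K-1}\,\mathbb E_h[\sigma]-O(\zeta).
$$
Thus $\bar{\mathbb E}\tau\ge(1-O(1/K))\,\bar{\mathbb E}\sigma+\ell/D_K-O(\zeta)$. Substituting (7) completes the proof. ∎

## Appendix E: Proof of Proposition 2

Call a step *overhead* unless it is a pull made in a test of arm $h$. Idle steps are overhead. The overhead is at least the number of non-odd pulls.

*Tests.* After the gap that opens a test, the law of the tested arm's state is at most twice its stationary law, whatever the past. By Ville's inequality, a non-odd arm is accepted with probability at most $2/L$, and the odd arm is rejected with probability at most $2/K$.

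Apply Lemma 1(c), first to truncated stopping times. A test of a non-odd arm lasts $O(g)$ steps in mean. A test of $h$ that accepts with probability $p$ makes at most $p(\log L+\Delta)/D+O(1)$ pulls in mean.

In expectation there are at most two tests of $h$, and at most two cycles of the sweep. At most one test accepts. We obtain three bounds:

- The tests of $h$ make at most $(\log L)/D+O(1)$ pulls in mean.
- There are at most $3K$ tests of non-odd arms in mean, so the error probability is at most $6K/L$.
- Once begun, the sweep has mean overhead $O(Kg)$.

Applying Lemma 3 to the policy that only sweeps, with $L=\infty$, gives
$$
c_k=O(g). \tag{8}
$$
It remains to bound the mean overhead by $Kc_k+O(\zeta)$.

*Aborts.* Refresh all arms at the start of each block. By Lemma 2, this changes the probabilities and means below by a factor of at most $e^{1/K}$. In the refreshed model the levels evolve independently of the tests. We define them up to an abort or the end of round $M$, whether or not the policy gets that far. Their law is symmetric in the real arms, so we may average over $h$.

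Under $\tilde{\mathbb Q}$, the counts up to an abort are sums of at most $kK/n$ independent increments with coordinates in $[-n,n]$. The means of these sums are the planned counts (3). Hoeffding's inequality and a union bound give
$$
\tilde{\mathbb Q}(\text{abort})\le2K|\mathcal Z|\exp\!\Big(-\frac{V^2}{8knK}\Big)\le2K|\mathcal Z|\exp(-K^{4/33}/8).
$$

*The odd arm.* Let $U_a$ be the number of blocks so far in which arm $a$ was drawn. Then $\sum_aU_a\le kK$. The likelihood ratio $d\tilde{\mathbb P}_a/d\tilde{\mathbb Q}$ of the block data is at most $e^{z_a+U_a/n}$, where $z_a$ is the arm's latest rounded level.

Call $h$ *lost* if, at the end of some block with $U_h\le n$, one of the following holds:

- it has not exited and $U_h=n$;
- it has not exited and the abort condition is met;
- it exits downwards.

Change measure to $\tilde{\mathbb Q}$ at the first such time, and average over $h$. The probability that $h$ is lost is at most
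$$
e^{b+1}\big(k/n+\tilde{\mathbb Q}(\text{abort})\big)+e^{1-b}=O(k^{-2}).
$$

If $a$ has not exited and $U_a\le n$, then $e^{z_a+U_a/n}\le e^{z_a}+2e^bU_a/n$. Consider the event that, after round $r$, there has been no abort and $h$ has neither exited nor been lost. By a change of measure and (3), its probability is at most
$$
u_r+\frac{n^2+2V|\mathcal Z|e^b}{K}+\frac{2e^bk}{n}=u_r+O(k^{-2}\log k).
$$
Outside these two events, $h$ exits upwards by round $r$ and no later than any abort. Its test then rejects with probability at most $2/K$. So the probability that the policy goes beyond round $r$, or begins the sweep by then, is at most $u_r+O(k^{-2}\log k)$.

*Total overhead.* The epochs contribute at most
$$
J(n+g)\Big(1+\sum_{r=1}^M\big(u_r+O(k^{-2}\log k)\big)\Big)\le Kc_k+O(\zeta).
$$
By Ville's inequality, a non-odd arm exits upwards with probability at most $e^{-b}$. The tests in step (2) of the policy therefore contribute $O(Kg/k^3)$. By (2) and (8), the sweep begins with probability $O(g/k)$, so it contributes $O(Kg^2/k)=O(\zeta)$. ∎

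## Appendix F: Proof of Proposition 3

*Lower bound.* Any policy pulls at most $t$ arms in $t$ steps, so $\mathbb E_{\mathbb Q}\sum_aZ_a(t)\ge-\rho t$. Also,
$$
\mathbb E_{\mathbb Q}\max_aZ_a(t)\le\log\mathbb E_{\mathbb Q}\sum_ae^{Z_a(t)}=\log K .
$$
By Jensen's inequality,
$$
\bar{\mathbb P}(A_{t+1}\ne h)=\frac1K\,\mathbb E_{\mathbb Q}\sum_{a\ne A_{t+1}}e^{Z_a(t)}\ge\frac{K-1}K\exp\!\Big(-\frac{\rho t+\log K}{K-1}\Big).
$$
Summing over $t\ge0$ and using (4) gives $c\ge1/\rho$.

*Upper bound.* Fix $s>0$ and a rule attaining $\rho_m$. We repeat the following *pass*. Idle for $g$ steps, and queue the arms in random order, each with score zero. Repeatedly remove the first $m$ arms, run the rule on them, and add their stationary log-likelihood ratios to their scores. Return to the back of the queue those whose scores lie in $(-s,\frac14\log K)$.

End the pass when fewer than $\sqrt K$ arms remain, or when another run would take the pass beyond $K^2$ pulls. Then test, with $L=\infty$, the arms that left upwards.

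Two uses of an arm are at least $\sqrt K-2m$ steps apart. So we may refresh arms before each use, by Lemma 2. A run without $h$ lowers the total score of the non-odd arms by $m\rho_m$ in mean, and a run with $h$ does not raise it in mean. That total is at least $-K(s+m\Delta)$. Apart from one run, only a fraction $O(m/\sqrt K)$ of the runs involve $h$. Hence the runs of a pass take at most
$$
(1+o(1))K(s+m\Delta)/\rho_m
$$
steps in mean. At most $K^{3/4}$ non-odd arms leave upwards in mean, so their tests cost $o(K)$.

Arm $h$ leaves downwards with probability at most $e^{-s}$. It is among the fewer than $\sqrt K$ remaining arms with probability at most $K^{1/4}\sqrt K/K$, by a change of measure and symmetry. The cap on pulls is reached with probability $o(1)$, by Markov's inequality. Thus a pass ends in an unending test of $h$ with probability at least $1-e^{-s}-o(1)$. By (4),
$$
c\le\frac{s+m\Delta}{\rho_m(1-e^{-s})}\le\frac{(s+m\Delta)(1+s)}{\rho_m\,s}.
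$$
Take $s=\sqrt{m\Delta}$.

*Similar arms.* We have
$$
P_1^d-P_2^d=\theta\sum_{j<d}P_1^{d-1-j}HP_2^j ,
$$
and $\sum_j\|HP_2^j\|<\infty$ because the rows of $H$ sum to zero. So $P_1^d-P_2^d=O(\theta)$, and $(P_1^d-P_2^d)/\theta$ converges, both uniformly in $d$. The nonzero entries of $P_2^d$ are bounded below. Hence we may take $\Delta\to0$, and $\theta^{-2}\kappa_2(d,i)$ converges uniformly in $d$ and $i$. This includes $d=\infty$, which describes a first pull.

Now $m\rho_m$ is the largest mean of a sum of $m$ terms $\kappa_2(d,i)$, and $\mathbb Q$ does not depend on $\theta$. So $\theta^{-2}\rho_m$ converges uniformly in $m$, and its limit is positive for $m=2$. Choose $m$ for which the limit is close to its supremum, and apply the two bounds as $\theta\to0$. ∎

## Appendix G: Proof of Proposition 4

We use a policy improvement argument. Fix $r$ and $p\in(0,1]$, and drop the subscript $r$. The matrix $\sum_dp(1-p)^{d-1}P^d$ is irreducible with stationary distribution $\mu$. So the Poisson equation
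$$
v+\frac{f(p)}p=\sum_{d\ge1}p(1-p)^{d-1}\big(\kappa(d,\cdot)+P^dv\big)
$$
has a solution. Define the bounded functions
$$
w(d,i)=\sum_{j\ge0}p(1-p)^j\big(\kappa(d+j,i)+P^{d+j}v(i)\big),
$$
$$
G(d,i)=\kappa(d,i)+\sum_xP^d(x\mid i)\,w(1,x)-w(d+1,i).
$$
Direct substitution gives
$$
G(d,i)=\sum_{j\ge0}p(1-p)^j\beta(d,1+j,i),\qquad w(d,i)+f(p)=pG(d,i)+w(d+1,i).
$$
Suppose that an arm in state $(d,i)$ is pulled with probability $p'$. Its expected information plus the expected change in $w$ is then $f(p)+(p'-p)G(d,i)$. The change in $w$ has mean zero in stationarity.

Take $p=1-\eta+\eta/K$ for arm $h$, and $q=\eta/K$ for the other arms. For every $\lambda$,
$$
I_h(\lambda)=f_1(p)-(1-\eta)\,\mathbb E\big[(1-\lambda(h\mid\cdot))\,G_1(d_h,i_h)\big],
$$
$$
I_{h'}(\lambda)=f_2(q)+(1-\eta)\,\mathbb E\big[\lambda(h'\mid\cdot)\,G_2(d_{h'},i_{h'})\big].
$$

Let $\beta_0=\inf_{d,i}\beta_1(d,1,i)$. The quantity $\beta_1(d,1,i)$ is a continuous function of the pair $(P_1^d(\cdot\mid i),P_2^d(\cdot\mid i))$, which lies in a compact set of pairs of positive probability vectors. If this function vanished at a pair $(\alpha_1,\alpha_2)$, then $\Gamma(x,j)\alpha_1(x)/\alpha_2(x)$ would not depend on $x$, and $\Gamma$ would have rank one. Hence $\beta_0>0$.

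We have $G_1\ge(1-\eta)\beta_0$ and $G_2\le2\Delta$. Bounding the minimum over $h'$ by the average,
$$
\min_{h'\ne h}(I_h+I_{h'})\le f_1(p)+f_2(q)-(1-\eta)\Big((1-\eta)\beta_0-\frac{2\Delta}{K-1}\Big)\mathbb E[1-\lambda(h\mid\cdot)].
$$
Under the hypothesis on $K$, this is at most $f_1(p)+f_2(q)$. The rule $\lambda(h\mid\cdot)\equiv1$ attains that value. ∎
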